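\documentclass[a4paper,11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\DeclareMathOperator{\vol}{vol}

\title{Improved Algorithms and Hardness for Connected $k$-Center and $k$-Diameter Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{connected $k$-center} and \emph{connected $k$-diameter} problems ask for a partition of $n$ points into $k$ clusters of small radius or diameter, each of which has to be connected in a given graph. The best known approximation ratio for both is $O(\log^2 k)$, due to Drexler et al. The best known hardness for connected $k$-center is $\Omega(\log^* k)$, due to Eube and R\"oglin.

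Our main result is an $O(\min\{\log n,\ \log^2 k/\log\log k\})$-approximation for both problems in general metrics. For doubling dimension $D$ we lower the ratio from $O(2^{3D})$ to $O(D^2\log D)$. For $L_p$-metrics in $\mathbb{R}^d$ we lower it from $O(d^{2+1/p})$ to $O(d^{1+\min\{1/p,1/2\}})$.

We also prove that both problems are NP-hard to approximate within $\Omega(\log k/\log\log k)$ in general metrics and within $\Omega(d/\log d)$ in every $L_p$-metric. For $L_\infty$ this determines the best possible ratio up to a factor of $O(\log d)$.
\end{abstract}

\section{Introduction}

Without side constraints, the approximability of $k$-center is settled: a factor of $2$ can be achieved~\cite{HS86}, and nothing better is possible unless $\mathrm{P}=\mathrm{NP}$~\cite{HN79}. Much less is known when the clusters also have to be connected in a graph that is unrelated to the metric. This constraint was proposed by Ge et al.~\cite{Ge08} for community detection, where the metric compares attributes and the graph records relationships. Drexler et al.~\cite{DELRRSW} arrived at it from sea level geodesy, where the metric compares time series and the graph records which measuring stations are neighbors.

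\begin{problem}
The input consists of a set $V$ of $n$ points, a metric $\delta$ on $V$, an integer $k\le n$, and an undirected \emph{connectivity graph} $G=(V,E)$ with at most $k$ components. We have to partition $V$ into $k$ clusters that induce connected subgraphs of $G$. In the \emph{connected $k$-center problem} we choose a center in each cluster and minimize the largest distance of a point to its center. In the \emph{connected $k$-diameter problem} we minimize the largest distance inside a cluster.
\end{problem}

\subsection*{Disjoint and non-disjoint clusters}
If clusters may overlap, both problems have a greedy $2$-approximation~\cite{DELRRSW}. The difficulty is to remove the overlaps. A vertex shared by several clusters can stay in only one of them, and the others may then fall apart. Their pieces have to be absorbed by further clusters, and this can repeat many times. Unless stated otherwise, clusters are disjoint in this paper.

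\paragraph{Results.}
We improve all three parts of the main theorem of Drexler et al.~\cite{DELRRSW}. For general metrics we obtain the ratios $O(\log^2k/\log\log k)$ and $O(\log n)$. The first beats $O(\log^2 k)$ for every relation between $n$ and $k$. The second is $O(\log k)$ whenever $k\ge n^{\Omega(1)}$. For doubling dimension $D$ our ratio is $O(D^2\log D)$, where only an exponential bound was known. For $L_p$-metrics in $\mathbb{R}^d$ it is $O(d^{1+\min\{1/p,1/2\}})$, which saves a factor of at least order $d$.

On the negative side, we raise the hardness of approximation from $\Omega(\log^*k)$~\cite{ER} to $\Omega(\log k/\log\log k)$, and we prove hardness $\Omega(d/\log d)$ for all $L_p$-metrics. The same construction raises the lower bound on the gap between optimal disjoint and non-disjoint clusterings from $\Omega(\log\log k)$~\cite{DELRRSW} to $\Omega(\log k/\log\log k)$. We do not determine the optimal ratio for general metrics: as functions of $k$, our bounds are a factor of order $\log k$ apart.

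\paragraph{Techniques.}
As in~\cite{DELRRSW}, we start from a non-disjoint clustering. Their algorithm arranges its clusters into layers of well-separated groups and pays the diameter of a group once per layer. We only \emph{order} the clusters, and we pay for the distance that an increasing chain of overlapping clusters can travel. A pigeonhole argument lets us handle many layers for the price of one diameter. This gives a trade-off whose cost is the same on $\Theta(\log\log k)$ different scales. We let each scale do an equal share of the work, and we gain because the cost of a share is quadratic in its size.

For the lower bounds we build a recursive instance. Whatever the clustering is, some branch of the instance loses access to one cluster but keeps almost all locations that have to be served. Following such branches, we run out of clusters before we run out of locations.

\subsection*{Related work}

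\paragraph{Related work on connected clustering.}
Ge et al.~\cite{Ge08} solve connected $k$-center exactly on trees. Drexler et al.~\cite{DELRRSW} prove the ratios $O(\log^2k)$, $O(2^{3D})$ and $O(d^{2+1/p})$ and the gap of $\Omega(\log\log k)$. We use their greedy first step, and also their idea of copying an instance $k+1$ times so that some copy receives no center. Eube and R\"oglin~\cite{ER} rule out ratios in $o(\log^*k)$ for connected $k$-center and give algorithms for bounded treewidth and for min-sum objectives. To our knowledge, these are the best previous bounds for arbitrary connectivity graphs. The median objective is studied in~\cite{ELRRS,CRV}.

\paragraph{Related work on decompositions.}
Our $O(\log n)$-approximation adapts the randomized algorithm of Busch et al.~\cite{BCFHHR} for \emph{cluster aggregation}, in which clusters take turns to grow for a geometrically distributed number of steps. The input of that problem is already a partition, but the idea carries over with little change. For certain doubling instances of their problem, they also obtain a bound of $O(D^2\log D)$.

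The orderings that we use are the \emph{low-diameter orderings} of Ghaffari, Kuhn and Maus~\cite{GKM}, who derive the bound $O(\log^2k)$ for $k$-vertex graphs from the decomposition of Linial and Saks~\cite{LS}. Corollary~\ref{cor:order} improves this bound. Several of its ingredients are known. Carving balls with random radii goes back to~\cite{LS,Bartal}, and it is combined with the Lov\'asz Local Lemma for doubling metrics in~\cite{GKL,Filtser}. Lemma~\ref{lem:missing} is a discrete form of the barycentric subdivision argument from dimension theory; see, e.g.,~\cite{LSch}. The Brunn--Minkowski inequality, which enters our lower bound for $L_p$-metrics, is applied to partitions of $\mathbb{R}^d$ in a similar way in~\cite{VW}.

\paragraph{Outline.}
Section~\ref{sec:overview} states the theorems and proves the $O(\log n)$ bound. Section~\ref{sec:upper} contains the algorithms based on orderings, and Section~\ref{sec:lower} the lower bounds. Section~\ref{sec:open} lists what remains open.

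\section{Overview and First Results}\label{sec:overview}

Table~\ref{table} compares our bounds with the earlier ones. In asymptotic expressions, logarithms are understood to be at least $1$.

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
Metric & Ratio in~\cite{DELRRSW} & New ratio & New hardness\\
\midrule
general & $O(\log^2k)$ & $O\bigl(\min\bigl\{\log n,\frac{\log^2k}{\log\log k}\bigr\}\bigr)$ & $\Omega\bigl(\frac{\log k}{\log\log k}\bigr)$\\[4pt]
doubling dimension $D$ & $O(2^{3D})$ & $O(D^2\log D)$ & $\Omega(D/\log D)$\\[2pt]
$L_p$ in $\mathbb{R}^d$, $1\le p\le2$ & $O(d^{2+1/p})$ & $O(d^{3/2})$ & $\Omega(d/\log d)$\\[2pt]
$L_p$ in $\mathbb{R}^d$, $2\le p\le\infty$ & $O(d^{2+1/p})$ & $O(d^{1+1/p})$ & $\Omega(d/\log d)$\\
\bottomrule
\end{tabular}
\caption{Bounds for arbitrary connectivity graphs. All entries hold for both objectives.}\label{table}
\end{table}

\paragraph{The starting point.}
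An \emph{$r$-cover} consists of a set $C\subseteq V$ with $|C|\le k$ and sets $T_c\subseteq V$, $c\in C$, whose union is $V$. Each $T_c$ has to contain $c$, be connected in $G$, and lie within distance $r$ of $c$.

\begin{lemma}[{Drexler et al.~\cite[Sections 3.1 and 3.3]{DELRRSW}}]\label{lem:cover}
In polynomial time one can compute an $r$-cover for which $r$ is at most twice the optimal radius, and at most the optimal diameter, of a connected $k$-clustering with non-disjoint clusters.
\end{lemma}

We fix such a cover for all upper bounds and assume $r>0$, since otherwise its sets are singletons. It suffices to find a partition into \emph{at most} $k$ connected clusters of radius at most $\alpha r$. Such a partition costs at most $2\alpha$ times the optimum under either objective. If it has fewer than $k$ clusters, we repeatedly take a spanning tree of a non-singleton cluster and turn a leaf other than the center into a new cluster.

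\paragraph{A logarithmic bound in the number of points.}
The first result uses the growth process of Busch et al.~\cite{BCFHHR}.

\begin{lemma}\label{lem:logn}
An $r$-cover can be turned, in expected polynomial time, into a partition into $|C|$ connected clusters with centers $C$ and radius $O(r\log n)$.
\end{lemma}
\begin{proof}
For each $v\in V$ choose a set $T_c\ni v$ and a path $P_v$ from $v$ to $c$ inside $T_c$. Initially each center forms a cluster and all other vertices are unassigned. The \emph{owner} of an unassigned vertex $v$ is the cluster of the first assigned vertex on $P_v$. In a \emph{step} of a cluster $K$ we add to $K$, simultaneously for all $v$ owned by $K$, the part of $P_v$ before its first assigned vertex. Clusters remain disjoint and connected. The radius of $K$ grows by at most $2r$, because every $P_v$ has diameter at most $2r$.

In a \emph{round}, the clusters take turns. In its turn, a cluster makes a step and flips a fair coin, and it repeats this until the coin shows tails. We run $L=\lceil\log_2(4n)\rceil$ rounds.

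Let $v$ be unassigned at the start of a round. Consider the first step of the round after which $v$ is either assigned or owned by the cluster that made the step. Such a step exists: otherwise the owner of $v$ would never change, and the first step of this owner would assign $v$. If $v$ is still unassigned after the step, then the next coin shows heads with probability $1/2$, and in that case the next step assigns $v$. Hence $v$ is unassigned after $L$ rounds with probability at most $2^{-L}$.

A cluster makes more than $8L$ steps only if its first $8L$ flips contain fewer than $L$ tails. By Hoeffding's inequality, this has probability at most $e^{-9L/4}\le2^{-L}$. So with probability at least $1-2n2^{-L}\ge1/2$, all vertices are assigned and all radii are at most $16Lr$. We repeat the process until this happens.
\end{proof}

\paragraph{Bounds independent of the number of points.}
This proof takes a union bound over all $n$ vertices, because different parts of the same set $T_c$ can be cut off by different clusters. In Section~\ref{sec:upper} we avoid this by looking only at which sets of the cover intersect. Together with Lemma~\ref{lem:logn}, this gives our main theorem.

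\begin{theorem}\label{thm:main}
The connected $k$-center problem and the connected $k$-diameter problem can be approximated within a factor of
\begin{enumerate}[label=(\roman*)]
\item $O(\min\{\log n,\ \log^2k/\log\log k\})$ in every metric,
\item $O(d^{1+\min\{1/p,1/2\}})$ in the $L_p$-metric on $\mathbb{R}^d$, for $1\le p\le\infty$,
\item $O(D^2\log D)$ in every metric of doubling dimension $D$.
\end{enumerate}
The factors hold even against the optimal non-disjoint clustering. The algorithm for (ii) is deterministic and runs in polynomial time. The algorithms for (i) and (iii) are randomized, always achieve the stated factor, and run in expected polynomial time.
\end{theorem}

The lower bounds are proved in Section~\ref{sec:lower}.

\begin{theorem}\label{thm:hard}
There is a constant $c>0$ such that both problems are NP-hard to approximate
\begin{enumerate}[label=(\roman*)]
\item within $c\log k/\log\log k$, for every sufficiently large fixed $k$,
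\item within $c\,d/\log d$ in the $L_p$-metric on $\mathbb{R}^d$, for every $1\le p\le\infty$ and every sufficiently large fixed $d$,
\item within $c\,D/\log D$ in metrics of doubling dimension at most $D$, for every sufficiently large fixed $D$.
\end{enumerate}
In each case there are also instances in which the optimal disjoint clustering is more expensive than the optimal non-disjoint clustering by at least the stated factor.
\end{theorem}

\section{Connected Clustering via Low-Diameter Orderings}\label{sec:upper}

The \emph{overlap graph} of the cover has vertex set $C$, and distinct $c,c'$ are adjacent if $T_c\cap T_{c'}\neq\emptyset$. Adjacent centers satisfy $\delta(c,c')\le2r$. Given a linear ordering of some vertices of a graph, a path is \emph{increasing} if it uses only these vertices and visits them in increasing order. A single vertex counts as a path.

\subsection{From Orderings to Disjoint Clusters}

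\begin{lemma}\label{lem:disjoint}
Suppose that $C$ is ordered so that the ends of every increasing path in the overlap graph have $\delta$-distance at most $\Lambda$. Then we can compute in polynomial time a partition of $V$ into at most $k$ connected clusters of radius at most $\Lambda+r$.
\end{lemma}
\begin{proof}
We process the centers $c$ in increasing order. If no vertex of $T_c$ is assigned yet, then $T_c$ becomes a cluster with center $c$. Otherwise, as long as possible, we take an edge $uv$ of $G[T_c]$ with $u$ assigned and $v$ unassigned, and we add $v$ to the cluster of $u$. Since $T_c$ is connected, all of it is assigned afterwards. In the end we have a partition into at most $|C|$ connected clusters.

We claim that if $v$ joins the cluster with center $z$ while $c$ is processed, then there is an increasing path from $z$ to $c$. This is clear for a new cluster. Otherwise $v$ joins through a neighbor $u\in T_c$, and we use induction on time. If $u$ was also assigned while processing $c$, we are done. If it was assigned while processing an earlier center $c'$, then $u\in T_{c'}\cap T_c$, and we extend the path from $z$ to $c'$ by the edge $c'c$. The claim gives $\delta(z,v)\le\delta(z,c)+r\le\Lambda+r$.
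\end{proof}

\subsection{Finding Orderings}

\subsubsection{Orderings in General Metrics}

In this part, $H$ is an arbitrary finite unweighted graph, $d_H$ is its shortest path distance, and $B(v,s)=\{x\mid d_H(v,x)\le s\}$. The \emph{reach} of an ordering of a set $Y\subseteq V(H)$ is the largest $d_H$-distance between the ends of an increasing path. Distances are always measured in all of $H$. If we concatenate orderings of $q$ disjoint sets, each of reach at most $\Lambda$, then the result has reach at most $q(\Lambda+1)$.

\begin{theorem}\label{thm:order}
Let $m\ge8$ be an integer and suppose that every ball of radius $25m^2$ in $H$ has at most $m^{m/5}$ vertices. Then an ordering of $V(H)$ with reach $O(m^2\log m)$ can be computed in expected time polynomial in $|V(H)|$ and $m$.
\end{theorem}

Components can be ordered separately, so we assume that $H$ is connected. Our first tool confines increasing paths. Let $(\varphi_a)_{a\in A}$ be a nonempty finite family of functions $V(H)\to\mathbb{Z}$, each of which changes by at most $1$ along every edge. We call a vertex $x$ \emph{resolved} by the family if there is an integer $t(x)$ with
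\[
0\le t(x)<\max_{a\in A}\varphi_a(x)\qquad\text{and}\qquad \varphi_a(x)\neq t(x)\ \text{ for all }a\in A.
\]
Whether $x$ is resolved depends only on the nonnegative values among the $\varphi_a(x)$.

\begin{lemma}\label{lem:missing}
Order any set of resolved vertices by non-increasing $t(x)$, breaking ties arbitrarily. Then for every increasing path there is an $a\in A$ such that $\varphi_a$ is positive on the whole path.
\end{lemma}
\begin{proof}
Let $x_0,x_1,\ldots$ be the path and choose $a$ with $\varphi_a(x_0)>t(x_0)$. If $\varphi_a(x_i)>t(x_i)$, then
\[
\varphi_a(x_{i+1})\ge\varphi_a(x_i)-1\ge t(x_i)\ge t(x_{i+1}).
\]
Since $\varphi_a(x_{i+1})\ne t(x_{i+1})$, we get $\varphi_a(x_{i+1})>t(x_{i+1})$. By induction, $\varphi_a(x_i)>t(x_i)\ge0$ for all $i$.
\end{proof}

The next lemma describes one \emph{stage} of the algorithm. It removes enough vertices to lower the bound on the size of a ball by a factor of $2^m$, at the price of considering smaller balls. It is essential that its cost does not depend on the scale parameter $w$.

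\begin{lemma}\label{lem:stage}
Let $m\ge8$ and $1\le w\le m$ be integers, and let $s=mw$. Let $X\subseteq V(H)$ and $N>0$ satisfy $|B(v,25s)\cap X|\le N$ for all $v\in V(H)$. In expected polynomial time we can compute a set $Y\subseteq X$ and an ordering of $Y$ with reach at most $361m^2$ such that
\[
|B(v,s)\cap(X\setminus Y)|\le2^{-m}N\qquad\text{for all }v\in V(H).
\]
\end{lemma}
\begin{proof}
Call $v\in V(H)$ \emph{heavy} if $|B(v,s)\cap X|>2^{-m}N$. If there is no heavy vertex, we take $Y=\emptyset$. Otherwise let $A$ be a maximal set of heavy vertices with pairwise distances greater than $2s$, and fix a linear order $<$ on $A$. The balls $B(a,s)$, $a\in A$, are disjoint, and each contains more than $2^{-m}N$ vertices of $X$. Therefore
\begin{equation}\label{eq:few}
|A\cap B(v,24s)|<2^m\qquad\text{for all }v\in V(H).
\end{equation}
By maximality, for every heavy $v$ there is an $a\in A$ with $B(v,s)\subseteq B(a,3s)$. So it suffices to leave at most $2^{-m}N$ vertices of $X$ in each ball $B(a,3s)$.

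\emph{The phases.} We run $q=\lceil18m/w\rceil\le19m/w$ independent phases. In a phase, each $a\in A$ independently draws $\gamma_a\in\{0,\ldots,5m\}$ with $\Pr[\gamma_a\ge j]=2^{-j}$ for $0\le j\le5m$. We set $\rho_a=3s+w\gamma_a\le8s$ and
\[
\varphi_a(x)=\min\Bigl\{w,\ \ \rho_a+w-d_H(a,x),\ \ \min_{b\in A,\,b<a}\bigl(d_H(b,x)-\rho_b+w\bigr)\Bigr\},
\]
where an empty minimum is $+\infty$. These functions are integral and change by at most $1$ along edges. If $d_H(a,x)>9s$, then $\varphi_a(x)<0$ and $d_H(a,x)-\rho_a+w>w$. Hence deleting such an $a$ from $A$ does not affect whether $x$ is resolved.

Let $Y_i$ consist of the vertices of $X$ that are resolved in phase $i$ and in no earlier phase. We order $Y_i$ as in Lemma~\ref{lem:missing}. Every increasing path in $Y_i$ lies in a ball $B(a,9s)$, so this ordering has reach at most $18s$. Let $Y$ be the concatenation of $Y_1,\ldots,Y_q$. For every outcome of the random choices, its reach is at most
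\[
q(18s+1)\le\frac{19m}{w}\cdot19mw=361m^2.
\]

\emph{A single vertex.} Fix $x\in X$ within distance $3s$ of $A$. We claim that
\begin{equation}\label{eq:survive}
\Pr[x\notin Y]\le2^{1-3m}.
\end{equation}
To prove this, we may delete all elements of $A$ outside $B(x,9s)$. By~\eqref{eq:few}, fewer than $2^m$ remain. We first let their variables be untruncated, that is, $\Pr[\gamma_a\ge j]=2^{-j}$ for all integers $j\ge0$.

Consider one phase. There is a first $a$ with $d_H(a,x)\le\rho_a$, and it satisfies $\varphi_a(x)=w$. So if $x$ is not resolved, then each of the values $0,\ldots,w$ occurs, and at least $w+1$ elements $a$ have $\varphi_a(x)\ge0$. Say that $a$ \emph{touches} $x$ if $\rho_a\ge d_H(a,x)-w$, and that it \emph{swallows} $x$ if $\rho_a>d_H(a,x)+w$. Then $\varphi_a(x)\ge0$ holds exactly if $a$ touches $x$ and no earlier element swallows $x$. Thus, if $x$ is not resolved, at least $w$ elements touch $x$ and none of the first $w$ of them swallows $x$.

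Reveal the radii in the order of $A$. If $j\ge0$ is the least value of $\gamma_a$ for which $a$ touches $x$, then $a$ swallows $x$ whenever $\gamma_a\ge j+3$. Hence an element that touches $x$ swallows it with conditional probability at least $1/8$, whatever the earlier radii are. It follows that $x$ is unresolved in one phase with probability at most $(7/8)^w$, and in all phases with probability at most $(7/8)^{18m}\le2^{-3m}$.

The actual variables are obtained by truncating at $5m$. This changes at least one of the relevant variables with probability at most $q\,2^m2^{-5m}\le2^{-3m}$, where we use $q\le19m\le2^m$. This proves~\eqref{eq:survive}.

\emph{All balls at once.} For $a\in A$, let $\mathcal{E}_a$ be the event $|B(a,3s)\cap(X\setminus Y)|>2^{-m}N$. Since $|B(a,3s)\cap X|\le N$, Markov's inequality and~\eqref{eq:survive} give $\Pr[\mathcal{E}_a]\le2^{1-2m}$. The event is determined by the variables of the elements of $A\cap B(a,12s)$. It can thus share variables with $\mathcal{E}_{a'}$ only if $d_H(a,a')\le24s$, and by~\eqref{eq:few} there are fewer than $2^m$ such $a'$.

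We use the algorithmic Local Lemma of Moser and Tardos~\cite{MT}. It concerns $M$ events determined by independent variables, each of probability at most $p$ and each sharing variables with at most $\Delta$ others, where $\Delta\ge1$. If $ep(\Delta+1)\le1$, then repeatedly resampling the variables of an event that holds reaches an outcome avoiding all events after at most $M$ resamplings in expectation. Here $p=2^{1-2m}$ and $\Delta=2^m-1$ satisfy the condition. Our variables can be sampled and our events tested in polynomial time, and an outcome that avoids all $\mathcal{E}_a$ yields the required set $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Let $S=\lfloor\log_{25}m\rfloor+1$. For $j=0,\ldots,S$ put $s_j=25^{S-j}m$ and $N_j=2^{-jm}m^{m/5}$. We construct sets $V(H)=X_0\supseteq X_1\supseteq\dots\supseteq X_S$ such that every ball of radius $s_j$ contains at most $N_j$ vertices of $X_j$. This holds for $j=0$ because $s_0\le25m^2$. For $j\ge1$ we apply Lemma~\ref{lem:stage} with $X=X_{j-1}$, $N=N_{j-1}$ and $w=25^{S-j}\le m$, and we obtain $X_j$ by removing the resulting set $Y$.

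Since $32^S>25^S>m$, we have $N_S=(m/32^S)^{m/5}<1$, so $X_S$ is empty. Concatenating the orderings of the $S$ stages gives an ordering of $V(H)$ with reach at most $S(361m^2+1)$.
\end{proof}

\begin{corollary}\label{cor:order}
Every graph with at most $k$ vertices has an ordering of reach $O(\log^2k/\log\log k)$, which can be computed in expected polynomial time.
\end{corollary}
\begin{proof}
The least integer $m\ge8$ with $m^{m/5}\ge k$ is $O(\log k/\log\log k)$. Hence $m^2\log m=O(\log^2k/\log\log k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
We apply Corollary~\ref{cor:order} to the overlap graph. Since adjacent centers have distance at most $2r$, Lemma~\ref{lem:disjoint} gives radius $O(r\log^2k/\log\log k)$. We return the better of this clustering and the one from Lemma~\ref{lem:logn}.
\end{proof}

\subsubsection{Orderings in \texorpdfstring{$L_p$}{Lp}-Metrics}

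When coordinates are available, one periodic function per coordinate suffices. A missing value then exists at every point, and no randomness is needed.

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
We first choose a linear map $M\colon\mathbb{R}^d\to\mathbb{R}^{d'}$ with $d'\le2d$ and a number $\lambda>0$ such that
\begin{equation}\label{eq:norms}
\lambda\|Mx\|_\infty\le\|x\|_p\le\kappa\lambda\|Mx\|_\infty,\qquad\text{where }\kappa=(d')^{\min\{1/p,1/2\}}.
\end{equation}
For $p\ge2$ we take the identity and $\lambda=1$. For $p<2$ we use a classical construction: pad $x$ with zeros to the next power of two $d'$ and multiply by a $\pm1$ Hadamard matrix. Then $\|Mx\|_2=\sqrt{d'}\,\|x\|_2$, and so
\[
\|Mx\|_\infty\le\|x\|_1\le(d')^{1-1/p}\|x\|_p,\qquad
\|x\|_p\le(d')^{1/p-1/2}\|x\|_2\le(d')^{1/p-1/2}\|Mx\|_\infty.
\]
This is~\eqref{eq:norms} with $\lambda=(d')^{1/p-1}$.

If the overlap graph has no edge, the cover is already a partition. Otherwise let $\sigma$ be the maximum of $\|M(c-c')\|_\infty$ over its edges $cc'$, so that $0<\sigma\le2r/\lambda$. The integers $y_i(c)=\lfloor(Mc)_i/\sigma\rfloor$, $1\le i\le d'$, change by at most $1$ along edges. Put $u=d'+1$ and let $\psi_i(c)\in\{0,\ldots,u\}$ be the distance from $y_i(c)$ to the nearest multiple of $2u$. For each $c$ choose
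\[
t(c)\in\{1,\ldots,u\}\setminus\{\psi_1(c),\ldots,\psi_{d'}(c)\},
\]
and order $C$ by non-decreasing $t(c)$.

Let $c'$ follow $c$ on an increasing path. If $\psi_i(c)<t(c)$, then $\psi_i(c')\le t(c)\le t(c')$, and hence $\psi_i(c')<t(c')$. So once the path has visited a vertex with $\psi_i=0$, it never visits one with $\psi_i=u$. If the values of $y_i$ at its ends differed by at least $3u$, then $y_i$ would take a value divisible by $2u$ and later a value congruent to $u$ modulo $2u$, which we have just excluded.

The ends $z,c$ of an increasing path therefore satisfy $\|M(z-c)\|_\infty\le3u\sigma$. By~\eqref{eq:norms}, $\|z-c\|_p\le6u\kappa r$. Lemma~\ref{lem:disjoint} now gives radius $O(d\kappa r)$.
\end{proof}

\subsubsection{Orderings in Metrics with Small Doubling Dimension}

A metric has doubling dimension at most $D$ if every ball can be covered by $2^D$ balls of half the radius. We take $D$ to be a positive integer.

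\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $C'\subseteq C$ be a maximal set with pairwise distances greater than $r$. Map each $c\in C$ to a point $\pi(c)\in C'$ with $\delta(c,\pi(c))\le r$. Let $H$ be the graph on $C'$ that joins points at distance at most $4r$, and let $m=20D$.

A ball of radius $25m^2$ in $H$ lies in a $\delta$-ball of radius $100m^2r$. By halving the radius $\lceil\log_2(200m^2)\rceil$ times, we cover it by at most $(400m^2)^D\le m^{4D}=m^{m/5}$ balls of radius $r/2$. Each of these contains at most one point of $C'$. So Theorem~\ref{thm:order} gives an ordering of $H$ with reach $O(D^2\log D)$. The algorithm need not know $D$, as it can use the least $m\ge 8$ for which the hypothesis of that theorem holds.

We order $C$ by the position of $\pi(c)$, breaking ties arbitrarily. Neighbors in the overlap graph are mapped to equal or adjacent vertices of $H$. Thus an increasing path in the overlap graph is mapped, after deleting repetitions, to an increasing path in $H$. Its ends have $\delta$-distance at most $2r+4r\cdot O(D^2\log D)$, and Lemma~\ref{lem:disjoint} completes the proof.
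\end{proof}

\section{Approximation Hardness and the Gap to Non-disjoint Clustering}\label{sec:lower}

All parts of Theorem~\ref{thm:hard} come from one construction. It needs a metric space in which separated sets of small diameter can cover only a small fraction of the points.

\begin{definition}
Let $(Z,\delta)$ be a metric space with $k$ points, and let $\Gamma$ be the graph on $Z$ that joins distinct points at distance at most $1$. A set $W\subseteq Z$ is \emph{$R$-scattered} if every component of $\Gamma[W]$ has $\delta$-diameter at most $R$. We call $Z$ an \emph{$R$-obstacle} if every $R$-scattered set has fewer than $k/(1+\ln k)$ points.
\end{definition}

A hypergraph is \emph{$k$-colorable} if its vertices can be colored with $k$ colors so that no hyperedge is monochromatic. We reduce from the following problem.

\begin{theorem}[Dinur, Regev and Smyth~\cite{DRS}]\label{thm:drs}
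For every fixed $k\ge2$, it is NP-hard to distinguish $2$-colorable $3$-uniform hypergraphs from $3$-uniform hypergraphs that are not $k$-colorable.
\end{theorem}

\subsection{The Instance}

Fix an $R$-obstacle $Z$ with $k$ points, and let $F$ be a hypergraph with vertex set $U$ and a set $\mathcal{F}$ of nonempty hyperedges. Every vertex of the instance will have a \emph{position} in $Z$. For $X\subseteq Z$ and $t\ge0$ we define a graph $\mathcal{B}(X,t)$, called a \emph{block}. It has a \emph{port} $p_x$ with position $x$ for each $x\in X$. For $t=0$ it has nothing else. For $t\ge1$ we add the following.
\begin{enumerate}
\item For each edge $xy$ of $\Gamma[X]$ we add a copy $U_{xy}$ of $U$ and join all of its vertices to both $p_x$ and $p_y$. Their position is one of $x$ and $y$, chosen arbitrarily.
\item An \emph{anchor} of $x\in X$ is either the set $\{p_x\}$ or the copy of a hyperedge in $U_{xy}$, for some neighbor $y$ of $x$ in $\Gamma[X]$. For every $X'\subseteq X$ and every choice of one anchor for each $x\in X'$, we add a new copy of $\mathcal{B}(X',t-1)$, called a \emph{child}. For each $x\in X'$, the port of the child with position $x$ is joined to all vertices of the anchor chosen for $x$.
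\end{enumerate}
A block includes all of its descendants. Note that the only neighbors of a child outside of it are the vertices of its chosen anchors.

The connectivity graph of the instance $I(Z,F)$ consists of a \emph{root} $q_x$ with position $x$ for each $x\in Z$, and of $k+1$ copies of $\mathcal{B}(Z,k)$. In each copy, the port $p_x$ is joined to $q_x$. The number of clusters is $k$. For now, the distance of two vertices is the distance of their positions; we remove the zero distances in Lemma~\ref{lem:reduction}.

Apart from its children, a block has at most $k+k^2|U|$ vertices. It has at most $(2+k|\mathcal{F}|)^k$ children, and the recursion has depth $k$. So for fixed $Z$ the instance can be built in time polynomial in the size of $F$.

\begin{lemma}\label{lem:yes}
If $F$ is $2$-colorable, then $I(Z,F)$ has a disjoint connected $k$-clustering of radius at most $1$. For every $F$, it has a non-disjoint one of radius at most $1$.
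\end{lemma}
\begin{proof}
The cluster of $x\in Z$ has center $q_x$ and contains all ports with position $x$. Given a proper $2$-coloring, we split each $U_{xy}$ between the clusters of $x$ and $y$ according to the colors. In the non-disjoint case we put all of $U_{xy}$ into both clusters.

In both cases every anchor of $x$ meets the cluster of $x$. Hence each port in this cluster is adjacent to $q_x$, or to a vertex of the cluster in its anchor. Each vertex of a set $U_{xy}$ is adjacent to the port $p_x$ of its block. By induction on the depth, the cluster is connected. All of its positions are within distance $1$ of $x$.
\end{proof}

\begin{lemma}\label{lem:no}
If $F$ is not $k$-colorable, then every disjoint connected $k$-clustering of $I(Z,F)$ has a cluster of diameter greater than $R$.
\end{lemma}
\begin{proof}
Suppose that all clusters have diameter at most $R$. Let $\beta$ be the largest size of an $R$-scattered set and let $h_j=\sum_{i=1}^j1/i$. We prove the following claim by induction on $j$.
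\begin{quote}
If a block $\mathcal{B}$ of the form $\mathcal{B}(X,t)$ contains no cluster entirely and meets exactly $j\le t$ clusters, then $|X|\le\beta h_j$.
\end{quote}
For $j=0$ the set $X$ is empty. Let $j\ge1$. For each edge $xy$ of $\Gamma[X]$, the clusters color $U_{xy}$ with at most $k$ colors. So we can fix a hyperedge in $U_{xy}$ that lies in a single cluster, and we call this cluster $f(xy)$. For each cluster $K$ that meets $\mathcal{B}$, let
\[
W_K=\{x\in X\mid p_x\in K\text{ and }f(xy)=K\text{ for every neighbor $y$ of $x$ in }\Gamma[X]\}.
\]
These $j$ sets are disjoint, and each has diameter at most $R$ because its ports lie in one cluster. No edge $xy$ of $\Gamma$ joins $W_K$ to $W_{K'}$ for $K\ne K'$, as this would give $K=f(xy)=K'$. Thus the union of the sets $W_K$ is $R$-scattered, and one of them satisfies $|W_K|\le\beta/j$.

By the definition of $W_K$, every $x\in X'=X\setminus W_K$ has an anchor that is disjoint from $K$. Let $\mathcal{B}'$ be the child for $X'$ and these anchors. The cluster $K$ is connected, is not contained in $\mathcal{B}'$, and contains no outside neighbor of $\mathcal{B}'$. It is therefore disjoint from $\mathcal{B}'$. So $\mathcal{B}'$ meets at most $j-1\le t-1$ clusters, and by induction
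\[
|X|=|X'|+|W_K|\le\beta h_{j-1}+\beta/j=\beta h_j.
\]
This proves the claim.

There are only $k$ clusters, so one of the $k+1$ top-level blocks contains none of them entirely. For this block the claim gives $k\le\beta h_k\le\beta(1+\ln k)$. This is impossible because $Z$ is an $R$-obstacle.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $Z$ be a fixed $R$-obstacle with $k\ge2$ points and $R\ge5$. Then both problems with $k$ clusters are NP-hard to approximate within $(R-1)/4$. There is also an instance in which the disjoint optimum exceeds the non-disjoint optimum by this factor. If $Z$ is a set of rational points in $\mathbb{R}^d$ with the $L_p$-metric, then both statements hold in this metric.
\end{lemma}
\begin{proof}
We turn the distances of $I(Z,F)$ into a metric while changing each of them by at most $1$. In general, we add $1$ to the distance of any two distinct vertices. In $\mathbb{R}^d$, we instead move the vertices to distinct rational points within distance $1/2$ of their positions.

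If $F$ is $2$-colorable, then by Lemma~\ref{lem:yes} there is a solution of radius at most $2$ and diameter at most $3$. If $F$ is not $k$-colorable, then by Lemma~\ref{lem:no} every solution has diameter greater than $R-1$, and hence radius greater than $(R-1)/2$. The hardness now follows from Theorem~\ref{thm:drs}.

For the second statement, let $F$ have one vertex $u$ and the single hyperedge $\{u\}$. It is not $k$-colorable, so Lemma~\ref{lem:no} and the non-disjoint part of Lemma~\ref{lem:yes} apply to the same instance.
\end{proof}

\subsection{Obstacles in General Metrics}

We use Erd\H{o}s's construction of graphs with large girth and no large independent set~\cite{Erdos}.

\begin{lemma}\label{lem:girth}
For every sufficiently large $k$ there is an $R$-obstacle with $k$ points and $R=\Omega(\log k/\log\log k)$.
\end{lemma}
\begin{proof}
Take a random graph on $2k$ vertices with edge probability $\theta=(\ln k)^3/(2k)$. Let $g=\lfloor\ln k/(6\ln\ln k)\rfloor$ and $a=\lceil k/(4\ln k)\rceil$. The expected number of cycles of length at most $g$ is at most
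\[
\sum_{i=3}^g\frac{(\ln k)^{3i}}{2i}\le(\ln k)^{3g}\le\sqrt k.
\]
The expected number of independent sets of size $a$ is at most $(2k\,e^{-\theta(a-1)/2})^a$. This tends to $0$ because $\theta(a-1)/2=\Theta(\log^2k)$. So some outcome has at most $k$ such cycles and no such independent set. We delete exactly $k$ vertices, including one from each of these cycles. The remaining graph $\Gamma$ has $k$ vertices, no cycle of length at most $g$, and independence number less than $k/(4\ln k)$.

Let $\delta=\min\{d_\Gamma,g\}$. The pairs of distinct points at distance at most $1$ are exactly the edges of $\Gamma$. Let $R=\lfloor(g-1)/2\rfloor$. A set of $\delta$-diameter at most $R$ lies in a ball of radius $R$ of $\Gamma$, and such a ball induces a tree since $2R+1\le g$. Hence an $R$-scattered set $W$ induces a forest and is the union of two independent sets. This gives $|W|<k/(2\ln k)\le k/(1+\ln k)$.
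\end{proof}

\subsection{Obstacles in \texorpdfstring{$L_p$}{Lp}-Metrics}

\begin{lemma}\label{lem:grid}
Let $d$ be sufficiently large, $\eta=1/(4d)$ and $R=d/(8\ln d)-1/2$. For every $1\le p\le\infty$, the grid $Z=\{0,\eta,2\eta,\ldots,d-\eta\}^d$ with the $L_p$-metric is an $R$-obstacle.
\end{lemma}
\begin{proof}
The grid has $k=(4d^2)^d$ points, and $k\eta^d=d^d$. Let $B_p$ be the closed unit ball of the norm and let $Q=[0,\eta)^d$. The diameter of $Q$ is at most $\eta d=1/4$.

Let $W$ be $R$-scattered with components $W_1,W_2,\ldots$, and put $A_i=W_i+Q$. Then $\sum_i\vol(A_i)=|W|\eta^d$. Each $A_i$ lies in a ball of radius $R+1/4$, so $\vol(B_p)^{1/d}\ge\vol(A_i)^{1/d}/(R+1/4)$. The Brunn--Minkowski inequality $\vol(A+A')^{1/d}\ge\vol(A)^{1/d}+\vol(A')^{1/d}$ yields
\[
\vol\bigl(A_i+\tfrac14B_p\bigr)\ge\Bigl(1+\frac1{4R+1}\Bigr)^d\vol(A_i)\ge e^{d/(4R+2)}\vol(A_i)=d^2\vol(A_i).
\]
Points of different components have distance greater than $1$, so points of different sets $A_i$ have distance greater than $3/4$. The sets $A_i+\frac14B_p$ are therefore disjoint. They lie in $[-1/4,d+1/4]^d$, whose volume is at most $2d^d$. It follows that $d^2|W|\eta^d\le2k\eta^d$. For large $d$ we obtain
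\[
|W|\le\frac{2k}{d^2}<\frac{k}{1+d\ln(4d^2)}=\frac{k}{1+\ln k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Parts (i) and (ii) follow by applying Lemma~\ref{lem:reduction} to the obstacles of Lemmas~\ref{lem:girth} and~\ref{lem:grid}. For (iii), note that an $L_\infty$-ball of radius $\rho$ in $\mathbb{R}^d$ is a union of $4^d$ cubes of diameter $\rho/2$. So every subset of $\mathbb{R}^d$ has doubling dimension at most $2d$ in this metric, and we apply (ii) with $p=\infty$ and $d=\lfloor D/2\rfloor$.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:open}

As a function of $k$, the worst-case gap between disjoint and non-disjoint connected clustering lies between $\Omega(\log k/\log\log k)$ and $O(\log^2k/\log\log k)$. Our hardness and approximation bounds span the same range. The main open question is whether the ratio $O(\log k)$ can be achieved for all $n$; we have proved it only when $n$ is polynomial in $k$. By Lemma~\ref{lem:disjoint}, it would suffice to compute orderings of reach $O(\log k)$, but we do not know whether they always exist.

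Our hard instances have many more points than clusters, so they do not show that the ratio $O(\log n)$ is close to optimal as a function of $n$. In terms of the dimension, the best ratio is determined up to a logarithmic factor for $L_\infty$. The right exponent is still open for Euclidean metrics, where it lies between $1$ and $3/2$, and for doubling metrics, where it lies between $1$ and $2$.

\end{document}
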